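\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\Ucal{\mathcal U}
\newcommand\Ecal{\mathcal E}
\newcommand\Hscr{\mathscr H}
\newcommand\loc{\mathrm{loc}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\dive{div}
\DeclareMathOperator\ch{cosh}
\DeclareMathOperator\sh{sinh}
\DeclareMathOperator\Imag{Im}

\begin{document}

\title{\bf\Large Fluid flows with locally finite energy\\ on a Schwarzschild background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spherically symmetric Euler equations for an isothermal fluid outside a Schwarzschild black hole have a global entropy solution for every initial datum with locally finite energy. The density may vanish or be unbounded, the velocity may come arbitrarily close to the light speed, and nothing is assumed at the horizon or at infinity. The bounded variation hypothesis of LeFloch and Xiang is thus removed. The theorem holds for every sound speed $0<k<1$ and every mass $M\geq0$. For $M=0$ it gives global radial solutions in Minkowski spacetime, center included, whose energy never concentrates. Entropy solutions are strongly compact under convergence of the data and of the mass. When the total energy is finite, all of it eventually travels at the light speed. The proof uses a family of concave entropies for which Tartar's commutation relation becomes a Nevanlinna--Pick kernel.
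\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the initial value problem for a spherically symmetric, isothermal fluid outside a Schwarzschild black hole. LeFloch and Xiang \cite{LX} solved this problem globally in time when the rapidity and the logarithm of the density have bounded variation (BV) away from the horizon. Such data are locally bounded and avoid the vacuum. Our main result, Theorem~\ref{thm:main}, is that {\sl a global entropy solution exists as soon as the initial energy is locally finite.} This is the condition under which the conserved quantities are locally integrable functions, so no hypothesis is left on the data. The result includes the case of vanishing mass, where the fluid reaches the center of symmetry and waves can focus there.

We normalize the light speed to $1$. For a mass $M\geq0$ the background metric is
\[
g=-\Big(1-\frac{2M}r\Big)dt^2+\Big(1-\frac{2M}r\Big)^{-1}dr^2+r^2g_{S^2},\qquad r>2M.
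\]
The density $\rho\geq0$ and the future-directed unit velocity $u$ satisfy
\begin{equation}\label{eq:Euler}
\nabla_\alpha\big((\rho+p)u^\alpha u^\beta+p\,g^{\alpha\beta}\big)=0,\qquad p=k^2\rho,
\end{equation}
where the sound speed $k\in(0,1)$ is a constant. A radiation fluid has $k^2=1/3$.

The BV theory for \eqref{eq:Euler} goes back to Smoller and Temple \cite{ST}, who extended Nishida's estimate \cite{Nishida} to special relativity. Geometric source terms were treated in \cite{GL,LX}, among other works. Vacuum was reached by compensated compactness \cite{Tartar,DiPerna}. In one space dimension, bounded solutions were constructed by Huang and Wang \cite{HW} and LeFloch and Shelukhin \cite{LS} for non-relativistic isothermal fluids, by LeFloch and Yamazaki \cite{LY} for relativistic isothermal fluids, and by Chen and Schrecker \cite{CS} for other relativistic pressure laws. Radial relativistic flows were constructed outside a solid core in \cite{Mizohata,HLM}. At the center, computations show that the pressure can blow up \cite{KLW}, and we know of no earlier existence theorem for general large data. For non-relativistic polytropic gases, finite-energy solutions including the center were obtained in \cite{LW,CP}.

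The closest recent work is the program of Le~Floch and LeFloch \cite{LL1,LL2,LL3} on finite-energy Einstein--Euler spacetimes with $\mathbb T^2$ symmetry. In \cite{LL1} they give a global existence theorem for a class of pressure laws containing the isothermal one. In \cite{LL3} they construct entropy kernels for laws that are polytropic at the vacuum. They work, as we do, at the level of the energy, and their state space is the closed causal cone, which contains non-zero null states. Torus symmetry has no center, and we do not use their results. In our setting we show that neither null states nor concentrations are created.

The paper is organized as follows. In Section~\ref{sec:2} we rewrite the equations and introduce a family of concave entropies joining the two null components of the energy-momentum. They are relativistic analogues of the exponential entropies of Huang and Wang \cite{HW}, to whom the idea of continuing the parameter analytically is also due. Section~\ref{sec:3} recalls the construction of BV solutions, which serve as approximations. Section~\ref{sec:4} contains a Morawetz estimate and a div--curl lemma for causal currents, and derives Tartar's relation.

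The two main new arguments come next. The Young measures have unbounded support, and only a bounded range of the entropy parameter is available. In Section~\ref{sec:5} we observe that Tartar's relation is then a positive kernel of Pick type, and we reduce the Young measures with the classical realization formula of interpolation theory \cite{AM}. In Section~\ref{sec:6} we recover the energy as a limit of concave entropies, with a suitable weight at the center. This excludes concentration and yields existence and compactness. Section~\ref{sec:7} describes the late-time behavior. Section~\ref{sec:8} discusses Minkowski spacetime and shows that the restriction $k<1$ is necessary. Uniqueness in this class is not addressed and remains open.

\section{The Euler equations and their entropies}\label{sec:2}

\subsection*{Formulation in the tortoise coordinate}

Let $v\in(-1,1)$ be the radial velocity seen by static observers, and set
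\[
T^{00}=\rho\,\frac{1+k^2v^2}{1-v^2},\qquad T^{01}=\rho\,\frac{(1+k^2)v}{1-v^2},\qquad T^{11}=\rho\,\frac{v^2+k^2}{1-v^2}.
\]
In spherical symmetry, \eqref{eq:Euler} reads \cite[Section 2]{LX}
\begin{align*}
\del_t(r^2T^{00})+\del_r\big(r(r-2M)T^{01}\big)&=0,\\
\del_t\big(r(r-2M)T^{01}\big)+\del_r\big((r-2M)^2T^{11}\big)&=M\Big(1-\frac{2M}r\Big)(3T^{11}-T^{00})+\frac{2k^2}r(r-2M)^2\rho .
\end{align*}
For $M>0$ we put $x=r+2M\ln(r/2M-1)$ and $I_M=\RR$. For $M=0$ we put $x=r$ and $I_0=(0,\infty)$. We introduce the {\bf weighted density} $\mu=r(r-2M)\rho$, the {\bf rapidity} $\theta$ given by $v=\tanh\theta$, and
\[
E=\mu(\ch^2\theta+k^2\sh^2\theta),\qquad m=(1+k^2)\mu\sh\theta\ch\theta,\qquad \Pi=\mu(\sh^2\theta+k^2\ch^2\theta).
\]
Thus $(E,m,\Pi)=r(r-2M)(T^{00},T^{01},T^{11})$ and $E\,dx=T^{00}r^2dr$. The system becomes
\begin{equation}\label{eq:system}
\del_tE+\del_xm=0,\qquad \del_tm+\del_x\Pi=\omega_M(x)\,\mu,\qquad
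\omega_M=\frac{2k^2}{r}-\frac{(1+3k^2)M}{r^2}.
\end{equation}
The function $\omega_M$ has the sign of $x-x_*$, where $x_*$ corresponds to the critical sonic radius $(1+3k^2)M/(2k^2)$ of \cite{LX}. Note that $x_*$ is a constant multiple of $M$. For $M>0$, $\omega_M$ is smooth and has bounded variation on $\RR$. If $M_n\to M$, then $\omega_{M_n}\to\omega_M$ locally uniformly on $I_M$.

The unknown $U=(E,m)$ takes values in the {\bf state space}
\[
\Ucal=\{|m|<E\}\cup\{0\},
\]
where $0$ is the vacuum. With $P=\mu e^{2\theta}$ and $Q=\mu e^{-2\theta}$ we have $\mu=\sqrt{PQ}$ and
\begin{equation}\label{eq:PQ}
E=\tfrac{1+k^2}4(P+Q)+\tfrac{1-k^2}2\mu,\qquad m=\tfrac{1+k^2}4(P-Q),\qquad \Pi=\tfrac{1+k^2}4(P+Q)-\tfrac{1-k^2}2\mu .
\end{equation}
The map $(P,Q)\mapsto U$ is a homeomorphism of $[0,\infty)^2$ onto the closed cone $\overline\Ucal$, whose boundary is $\{\mu=0\}$. Non-zero boundary points carry energy at the light speed and are not fluid states. We will use
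\[
\mu\leq E,\qquad k^2E\leq\Pi\leq E,\qquad P,Q\leq4E .
\]
Finally we set $s=\frac k{1+k^2}\ln\mu$, so that $s\pm\theta$ are the Riemann invariants.

\subsection*{A family of concave entropies}

For $-1\leq\xi\leq1$ define
\[
\alpha=\frac{1-k^4\xi^2}{(1+k^2)(1-k^2\xi^2)},\qquad \beta=\frac{(1-k^2)\xi}{1-k^2\xi^2},\qquad \phi_\xi=\mu^\alpha e^{\beta\theta}.
\]
The {\bf entropy current} $J_\xi=(\eta_\xi,q_\xi)$ and its source $\Sigma_\xi$ are given by
\begin{equation}\label{eq:J}
\eta_\xi\pm q_\xi=(1\pm k^2\xi)\,\phi_\xi\,e^{\pm\theta},\qquad \Sigma_\xi=\alpha\phi_\xi(\xi\ch\theta-\sh\theta).
\end{equation}
At the endpoints, $J_{\pm1}=(E\pm m,\,m\pm\Pi)$ and $\Sigma_{\pm1}=\pm\mu$. For two currents we write $J\wedge J'=\eta q'-q\eta'$.

\begin{lemma}[Properties of the entropies]\label{lem:entropy}
Let $|\xi|,|\xi'|<1$.
\begin{enumerate}
\item Smooth solutions of \eqref{eq:system} with $\mu>0$ satisfy $\del_t\eta_\xi+\del_xq_\xi=\omega_M\Sigma_\xi$, and $\eta_\xi$ is a concave function of $U$.
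\item Each of $\eta_\xi\pm q_\xi$ is a positive multiple of a monomial $P^aQ^b$ with $a,b>0$ and $a+b=\alpha<1$. In particular $J_\xi$ and $\Sigma_\xi$ extend continuously to $\overline\Ucal$ and vanish on $\{\mu=0\}$. Moreover, with $C$ depending only on $k$,
\begin{equation}\label{eq:bounds}
|q_\xi|\leq\eta_\xi,\qquad |\Sigma_\xi|\leq C\eta_\xi,\qquad \tfrac12(\eta_\xi+\eta_{-\xi})\leq E^\alpha .
\end{equation}
\item One has $J_\xi\wedge J_{\xi'}=k^2(\xi'-\xi)\,\phi_\xi\phi_{\xi'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definitions give
\begin{equation}\label{eq:alg}
1-\alpha=\frac{k^2(1-\xi^2)}{(1+k^2)(1-k^2\xi^2)},\qquad (1\pm k^2\xi)(\beta\pm1)=(1+k^2)\,\alpha\,(\xi\pm1).
\end{equation}
Therefore
\[
d(\eta_\xi\pm q_\xi)=\alpha\phi_\xi e^{\pm\theta}\Big((1\pm k^2\xi)\,d\ln\mu+(1+k^2)(\xi\pm1)\,d\theta\Big).
\]
The bracket is affine in $\xi$. Hence
\[
dJ_\xi=\Lambda_+dJ_1+\Lambda_-dJ_{-1},\qquad \Lambda_\pm=\alpha\,\frac{1\pm\xi}2\,\frac{\phi_\xi}{\phi_{\pm1}} .
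\]
So $J_\xi$ is an entropy pair, and its source is $\omega_M\mu(\Lambda_+-\Lambda_-)=\omega_M\Sigma_\xi$. The functions $\eta_{\pm1}$ are linear in $U$, so the Hessian of $\eta_\xi$ with respect to $U$ is the quadratic form $d\Lambda_+\,d\eta_1+d\Lambda_-\,d\eta_{-1}$. Using $d\Lambda_\pm=\Lambda_\pm((\alpha-1)\,d\ln\mu+(\beta\mp1)\,d\theta)$ and \eqref{eq:alg}, we find that it equals
\[
-\frac{(1+k^2)(1-\xi^2)\,\alpha\phi_\xi}{2(1-k^2\xi^2)}\sum_\pm(1\pm k\xi)(\ch\theta\pm k\sh\theta)(ds\pm d\theta)^2 ,
\]
which is negative definite.

The exponents of $P$ and $Q$ in $\phi_\xi e^{\pm\theta}$ are $\alpha/2+(\beta\pm1)/4$ and $\alpha/2-(\beta\pm1)/4$. They are positive by \eqref{eq:alg}, because $(1+k^2)(1\pm\xi)<2(1\pm k^2\xi)$. The first two bounds in \eqref{eq:bounds} are clear. The function $\frac12(\eta_\xi+\eta_{-\xi})$ is concave and even in $m$, so it is at most its value $E^\alpha$ at $m=0$. The last assertion follows directly from \eqref{eq:J}.
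\end{proof}

\subsection*{The notion of solution}

An {\bf admissible datum} is a map $U_0\in L^1_\loc(\RR;\Ucal)$ that vanishes outside $I_M$. Double integrals are over $[0,\infty)\times\RR$ unless stated otherwise.

\begin{definition}\label{def:sol}
An {\bf entropy solution} with mass $M$ and admissible datum $U_0$ is a map $U\in L^1_\loc([0,\infty)\times\RR;\Ucal)$, vanishing for $x\notin I_M$, such that
\begin{align}
\iint(E\varphi_t+m\varphi_x)+\int E_0\,\varphi(0,\cdot)&=0,\label{eq:w1}\\
\iint(m\varphi_t+\Pi\varphi_x+\omega_M\mu\varphi)+\int m_0\,\varphi(0,\cdot)&=0,\label{eq:w2}\\
\iint(\eta_\xi\varphi_t+q_\xi\varphi_x+\omega_M\Sigma_\xi\varphi)+\int\eta_\xi(U_0)\,\varphi(0,\cdot)&\leq0\qquad(|\xi|<1,\ \varphi\geq0).\label{eq:w3}
\end{align}
Here $\varphi\in C_c^\infty([0,\infty)\times\RR)$ in \eqref{eq:w1}, and $\varphi\in C_c^\infty([0,\infty)\times I_M)$ in \eqref{eq:w2} and \eqref{eq:w3}.
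\end{definition}

Compactly supported Lipschitz test functions may be used as well. When $M=0$, \eqref{eq:w1} says in particular that no energy is lost or gained at the center. In that case \eqref{eq:w2} extends to Lipschitz test functions vanishing at $x=0$. Indeed $\omega_0\varphi$ is then bounded, and a cutoff at $x\sim\delta$ produces an error controlled by the integral of $E$ over $\{0<x<2\delta\}$ within the support of $\varphi$.

Multiplied by $(r^2(1-2M/r)^{(k^2-1)/(2k^2)})^{k^2/(1+k^2)}$, the inequality with $\xi=0$ is the physical entropy condition $\nabla_\alpha(\rho^{1/(1+k^2)}u^\alpha)\geq0$.

\section{Solutions with bounded variation}\label{sec:3}

The following statement is a variant of the existence theorem in \cite{LX}. We go through the standard construction \cite{DH,GL} because we need the inequalities \eqref{eq:w3}.

\begin{proposition}[Approximating solutions]\label{prop:BV}
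Let $M>0$, and assume that $\ln\mu_0$ and $\theta_0$ have bounded variation on $\RR$. Then an entropy solution exists.
\end{proposition}

\begin{proof}
{\bf Step 1. The homogeneous Riemann problem.} We recall the following from \cite{ST}; see also \cite[Section 6]{LX}. Set $\chi=2k/(1+k^2)$. Let $\Gamma(y)=y$ for $y\leq0$, and define $\Gamma(y)$ by $\sh\Gamma(y)=\chi\sh(y/\chi)$ for $y\geq0$. When the source is dropped, any two states $U_l,U_r$ with positive density are joined by two Lax waves, with speeds in $(-1,1)$. The middle state $U_c$ is determined by
\[
\theta_c-\theta_l=-\Gamma(s_c-s_l),\qquad \theta_r-\theta_c=-\Gamma(s_c-s_r).
\]
The total strength $d(U_l,U_r)=|s_c-s_l|+|s_c-s_r|$ satisfies the triangle inequality. Since $1\leq\Gamma'\leq1/\chi$, it is a globally Lipschitz function of the jump $(s_r-s_l,\theta_r-\theta_l)$, and it is comparable to the size of this jump.

In the rest frame of $U_l$, a $1$-shock with right state $U$ has speed $-k\big((\mu+k^2\mu_l)/(\mu_l+k^2\mu)\big)^{1/2}$. So its speed $\sigma$ decreases as $\mu$ increases along the shock curve. Differentiating the Rankine--Hugoniot relations gives Lax's identity
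\[
\frac d{d\mu}\big([q_\xi]-\sigma[\eta_\xi]\big)=\frac{d\sigma}{d\mu}\Big(\eta_\xi(U_l)-\eta_\xi(U)-\nabla\eta_\xi(U)\cdot(U_l-U)\Big),
\]
where $[\cdot]$ is the right value minus the left value. By concavity this is non-negative. The symmetry $(x,\theta,\xi)\mapsto(-x,-\theta,-\xi)$ handles $2$-shocks. Hence Riemann solutions satisfy $\dive J_\xi\geq0$.

{\bf Step 2. The scheme.} We use Glimm's scheme with time step $h$ and cell width $2h$. After each sampling we solve $\dot E=0$, $\dot m=\omega_M\mu$ for a time $h$ in each cell, with $\omega_M$ frozen at the center of the cell. This differential system reads
\[
\dot\theta=\frac{\omega_M}{1+k^2}\,\frac{1+k^2v^2}{1-k^2v^2},\qquad \dot s=-\frac{2k\,\omega_M}{1+k^2}\,\frac{v}{1-k^2v^2}.
\]
The coefficients of $\omega_M$ are bounded Lipschitz functions of $\theta$ alone. Let $N_j$ be the sum of the strengths at the $j$-th time level. Sampling does not increase it, by the triangle inequality. The differential step changes each jump of $(s,\theta)$ by $O(h)(|[\theta]|+|[\omega_M]|)$. Therefore
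\[
N_{j+1}\leq(1+Ch)N_j+Ch\,TV(\omega_M).
\]
The value of $(s,\theta)$ at $x=-\infty$ changes by $O(h)$ per step. So $(s,\theta)$ is bounded in sup-norm and in total variation on bounded time intervals, uniformly in $h$.

Given these bounds, Glimm's compactness and consistency argument \cite{Glimm,DH,Dafermos} applies, with no smallness assumption. For almost every sampling sequence, a subsequence converges in $L^1_\loc$ to a solution of \eqref{eq:w1}--\eqref{eq:w2}. The differential step changes $\eta_\xi$ by $h\omega_M\Sigma_\xi+O(h^2)$. By Step~1, the same argument gives \eqref{eq:w3} for rational $\xi$, hence for all $\xi$.
\end{proof}

\section{A priori estimates and compensated compactness}\label{sec:4}

\subsection*{Energy and Morawetz estimates}

Since $|m|\leq E$, integrating \eqref{eq:w1} over a backward light cone gives, for almost every $t$,
\begin{equation}\label{eq:energy}
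\int_{|x|\leq R}E(t,x)\,dx\leq\int_{|x|\leq R+t}E_0\,dx .
\end{equation}
The next estimate uses a multiplier of Morawetz type \cite{Morawetz}, centered at the sonic radius.

\begin{lemma}[Morawetz estimate]\label{lem:Mor}
Let $f$ be Lipschitz and non-decreasing, with $|f|\leq1$ and $f(x_*)=0$. Then $f\omega_M\geq0$, and every entropy solution satisfies
\[
\int_0^T\!\!\int_{-R}^R\big(k^2f'E+f\omega_M\mu\big)\,dx\,dt\leq C_T\int_{|x|\leq R+T+2}E_0\,dx,
\]
where $C_T$ is independent of $f$ and $M$.
\end{lemma}

\begin{proof}
Use $f(x)\varphi(t,x)$ in \eqref{eq:w2}, where $\varphi\geq0$ equals $1$ on $[0,T]\times[-R,R]$ and is supported in $[0,T+1]\times[-R-1,R+1]$. The terms $\varphi f'\Pi$ and $\varphi f\omega_M\mu$ are non-negative, and $\Pi\geq k^2E$. All other terms are controlled by \eqref{eq:energy}.
\end{proof}

\subsection*{A div--curl lemma for causal currents}

Let $J=(\eta,q)$ and $J'=(\eta',q')$ be smooth, and let $\varphi\geq0$ be a test function. Set
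\[
\Phi(t,x)=\int_{-\infty}^x(\varphi\eta)(t,y)\,dy,\qquad \Phi'(t,x)=\int_x^\infty(\varphi\eta')(t,y)\,dy .
\]
Then $\Phi_x=\varphi\eta$ and $\Phi_t=-\varphi q+\int_{-\infty}^x\dive(\varphi J)\,dy$. Integration by parts and Fubini's theorem give the {\bf interaction identity}
\begin{equation}\label{eq:inter}
\iint\varphi^2\,J\wedge J'=-\iint\Phi\,\dive(\varphi J')-\iint\Phi'\,\dive(\varphi J).
\end{equation}
Our currents are not known to be bounded in $L^2$, so the usual div--curl lemma \cite{Tartar} does not apply. Causality replaces the missing integrability.

\begin{lemma}[Div--curl lemma]\label{lem:dc}
Let $J_n,J_n'$ be smooth currents on a bounded open set $D\subset\RR^2$, with $|q_n|\leq\eta_n$ and $|q_n'|\leq\eta_n'$, whose divergences are bounded in $L^1(D)$. If $J_n\rightharpoonup J$, $J_n'\rightharpoonup J'$ and $J_n\wedge J_n'\rightharpoonup W$ weakly in $L^1(D)$, then $W=J\wedge J'$ almost everywhere.
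\end{lemma}

\begin{proof}
We may assume that $|\dive J_n|+|\dive J_n'|$ converges weakly to a finite measure $\lambda$. Almost every $y_0\in D$ is a Lebesgue point of $J,J',W$ and satisfies $\lambda(\overline{B_\delta(y_0)})=O(\delta^2)$. Fix such a point, and rescale by $y\mapsto y_0+y/j$ with $n=n(j)$ large enough. We obtain currents $\widetilde J_j,\widetilde J_j'$ on the unit ball such that
\[
\widetilde J_j\to J(y_0),\qquad \widetilde J_j'\to J'(y_0),\qquad \widetilde J_j\wedge\widetilde J_j'\to W(y_0)
\]
weakly as measures, and whose divergences are $O(1/j)$ in $L^1$.

Fix a non-zero test function $\varphi\geq0$ on the ball. We claim that the associated potentials $\Phi_j$ converge uniformly to the potential of the constant current $J(y_0)$. For smooth $\zeta=\zeta(x)$,
\[
\int(\zeta\varphi\widetilde\eta_j)(t,x)\,dx=\iint_{\{t'<t\}}\Big(\widetilde J_j\cdot\nabla(\zeta\varphi)+\zeta\varphi\dive\widetilde J_j\Big)\,dx\,dt' .
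\]
The right side converges uniformly in $t$, because $|\widetilde J_j|\leq2\widetilde\eta_j$ and $\widetilde\eta_j$ tends to a multiple of the Lebesgue measure. Since $\varphi\widetilde\eta_j\geq0$, the claim follows by enclosing the indicator functions of half-lines between finitely many functions $\zeta$. The same holds for $\Phi_j'$.

The functions $\dive(\varphi\widetilde J_j)$ and $\dive(\varphi\widetilde J_j')$ are bounded in $L^1$ and converge as measures. So we can pass to the limit in \eqref{eq:inter}. Comparing with \eqref{eq:inter} for the constant currents, we get $W(y_0)=J(y_0)\wedge J'(y_0)$.
\end{proof}

\subsection*{Tartar's relation}

A sequence $U_n$ bounded in $L^1_\loc$ has a subsequence generating a Young measure $\nu=\nu_{t,x}$, which consists of probability measures on $\overline\Ucal$ \cite{Ball}. We write $\la F\ra=\int F\,d\nu$. For continuous $F$, the sequence $F(U_n)$ tends weakly to $\la F\ra$ if it is locally equi-integrable. If $F\geq0$, integrals of $\la F\ra$ are bounded by the lower limits of those of $F(U_n)$.

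\begin{proposition}[Commutation relation]\label{prop:Tartar}
Let $M_n\to M$, and let $U_n$ be entropy solutions with masses $M_n$ and data bounded in $L^1_\loc(\RR)$. Then, for large $n$, $\mu_n$ is bounded in $L^2$ on any given compact subset of $(0,\infty)\times I_M$. At almost every point of $(0,\infty)\times I_M$, the Young measure of any subsequence satisfies $\la(1+P)(1+Q)\ra<\infty$ and
\begin{equation}\label{eq:Tartar}
k^2(\xi'-\xi)\la\phi_\xi\phi_{\xi'}\ra=\la J_\xi\ra\wedge\la J_{\xi'}\ra
\end{equation}
for all $\xi,\xi'$ in a neighborhood of $0$.
\end{proposition}

\begin{proof}
We work on a relatively compact open subset of $(0,\infty)\times I_M$, near which $\omega_{M_n}$ is uniformly bounded. A superscript $\eps$ denotes convolution in $(t,x)$ with a non-negative mollifier.

{\bf Step 1. The $L^2$ bound.} This is a one-dimensional instance of compensated integrability \cite{Serre}. By \eqref{eq:PQ} and the Cauchy--Schwarz inequality $(\mu_n^\eps)^2\leq P_n^\eps Q_n^\eps$,
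\[
E_n^\eps\Pi_n^\eps-(m_n^\eps)^2=\tfrac{(1+k^2)^2}4P_n^\eps Q_n^\eps-\tfrac{(1-k^2)^2}4(\mu_n^\eps)^2\geq k^2P_n^\eps Q_n^\eps .
\]
Apply \eqref{eq:inter} to $(E_n^\eps,m_n^\eps)$ and $(m_n^\eps,\Pi_n^\eps)$. By \eqref{eq:system} and \eqref{eq:energy}, the potentials are bounded in $L^\infty$ and the divergences in $L^1$. Hence $(1+P_n^\eps)(1+Q_n^\eps)$ is bounded in $L^1$, uniformly in $n$ and $\eps$. Fatou's lemma gives the bound on $\mu_n^2=P_nQ_n$, and then the finiteness of $\la(1+P)(1+Q)\ra$.

{\bf Step 2. Equi-integrability.} By \eqref{eq:bounds} and \eqref{eq:energy}, $J_\xi(U_n)$ is bounded in $L^{1/\alpha}$, with $1/\alpha>1$. The distribution $\dive J_\xi(U_n)-\omega_{M_n}\Sigma_\xi(U_n)$ is non-negative. Testing it with a cutoff shows that $\dive J_\xi(U_n)$ is bounded in the space of measures.

The exponents of $P$ and $Q$ in $\phi_0$ are both $1/(2(1+k^2))\in(1/4,1/2)$. So there is $p>1$ such that $(\phi_\xi\phi_{\xi'})^p\leq(1+P)(1+Q)$ for $\xi,\xi'$ near $0$. By Lemma~\ref{lem:entropy} and H\"older's inequality, $(\eta_\xi\pm q_\xi)(U_n)^\eps$ is at most the value of $\eta_\xi\pm q_\xi$ at the state $(P_n^\eps,Q_n^\eps)$. Consequently
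\[
\big|J_\xi(U_n)^\eps\wedge J_{\xi'}(U_n)^\eps\big|^p\leq C(1+P_n^\eps)(1+Q_n^\eps).
\]
These products are thus bounded in $L^p$. For fixed $n$, they converge in $L^1$ to $J_\xi(U_n)\wedge J_{\xi'}(U_n)$ as $\eps\to0$.

{\bf Step 3. Conclusion.} Choose $\eps_n$ so that mollification changes the two currents and their product by at most $1/n$ in $L^1$. Lemma~\ref{lem:dc} gives \eqref{eq:Tartar} almost everywhere for rational $\xi,\xi'$. Both sides are continuous in $(\xi,\xi')$, by dominated convergence.
\end{proof}

\section{The reduction of Young measures}\label{sec:5}

We now solve \eqref{eq:Tartar}. No assumption is made on the support of the measure.

\begin{theorem}[Rigidity of the commutation relation]\label{thm:red}
Let $\nu$ be a probability measure on $\overline\Ucal$ with $\la(1+P)(1+Q)\ra<\infty$, satisfying \eqref{eq:Tartar} for all real $\xi,\xi'$ near $0$. Then either $\nu$ is a Dirac mass at a state with $\mu>0$, or $\nu$ is supported in $\{\mu=0\}$.
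\end{theorem}

\begin{proof}
All integrands in \eqref{eq:Tartar} vanish on $\{\mu=0\}$. We therefore replace $\nu$ by its restriction to $\{\mu>0\}$, and assume that this restriction is not zero. Let $\Hscr$ be the complex Hilbert space $L^2(\nu)$, with inner product $(f,g)=\la f\bar g\ra$.

{\bf Step 1. A Pick kernel.} Set
\[
\tau=\frac{1+k\xi}{1-k\xi},\qquad X=\frac{1-k^2}{4k}(s+\theta),\qquad Y=\frac{1-k^2}{4k}(s-\theta).
\]
From the definitions of $\alpha$ and $\beta$,
\[
\phi_\xi=\psi_\tau:=\mu^{1/2}e^{\tau X+Y/\tau}.
\]
This formula defines a function $\psi_\tau$ on $\{\mu>0\}$ for every complex $\tau\neq0$.

For complex $\tau$ near $1$, the exponents of $P$ and $Q$ have real parts in $(0,1/2)$ for $\psi_\tau$, and in $(0,1)$ for $\eta_\xi\pm q_\xi$. So $\tau\mapsto\psi_\tau\in\Hscr$ is holomorphic near $1$, as are
\[
F(\tau)=\frac{\tau+1}{2k}\la q_\xi\ra,\qquad G(\tau)=(\tau+1)\la\eta_\xi\ra .
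\]
All three are real for real $\tau$. Since $\xi-\xi'=2(\tau-\tau')/(k(\tau+1)(\tau'+1))$, the identity theorem turns \eqref{eq:Tartar} into
\begin{equation}\label{eq:Pick}
(\tau-\bar\sigma)(\psi_\tau,\psi_\sigma)=F(\tau)\overline{G(\sigma)}-G(\tau)\overline{F(\sigma)}
\end{equation}
for complex $\tau,\sigma$ near $1$. Let $V$ be a small open disc in the upper half-plane $\CC_+$ on which this holds. With $B_\pm=F\pm iG$, \eqref{eq:Pick} reads
\[
\big((\tau+i)\overline{(\sigma+i)}-(\tau-i)\overline{(\sigma-i)}\big)(\psi_\tau,\psi_\sigma)=B_+(\tau)\overline{B_+(\sigma)}-B_-(\tau)\overline{B_-(\sigma)} .
\]
For $\sigma=\tau\in V$ the left side is positive, so $B_+\neq0$ on $V$. Define on $V$
\[
b_\tau=\frac{\tau-i}{\tau+i},\qquad \Psi_\tau=\frac{\tau+i}{B_+(\tau)}\,\psi_\tau,\qquad \Theta_\tau=\frac{B_-(\tau)}{B_+(\tau)} .
\]
Then
\begin{equation}\label{eq:Schur}
(1-b_\tau\bar b_\sigma)(\Psi_\tau,\Psi_\sigma)=1-\Theta_\tau\overline{\Theta_\sigma}.
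\end{equation}

{\bf Step 2. Continuation to the upper half-plane.} We use the realization argument of Nevanlinna--Pick theory \cite{AM}. By \eqref{eq:Schur}, the two families $b_\tau\Psi_\tau\oplus1$ and $\Psi_\tau\oplus\Theta_\tau$, $\tau\in V$, have the same inner products in $\Hscr\oplus\CC$. So there is a linear isometry between their closed spans sending the first family to the second. Extended by zero on the orthogonal complement, it is a contraction of $\Hscr\oplus\CC$. Writing it in block form, we obtain an operator $A$ with $\|A\|\leq1$, a vector $a$, a bounded linear form $\ell$ and a number $c$ such that
\[
\Psi_\tau=b_\tau A\Psi_\tau+a,\qquad \Theta_\tau=b_\tau\,\ell(\Psi_\tau)+c\qquad(\tau\in V).
\]
Since $|b_\tau|<1$ on $\CC_+$, the formula $\Psi_\tau=(1-b_\tau A)^{-1}a$ extends $\Psi$, and then $\Theta$, holomorphically to $\CC_+$. The identity \eqref{eq:Schur} persists by analytic continuation. Moreover $a\neq0$, so $\Psi_\tau\neq0$ for all $\tau\in\CC_+$.

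Let $K$ be a compact subset of $\{\mu>0\}$. The map $\tau\mapsto\Psi_\tau/\psi_\tau\in L^2(K,\nu)$ is holomorphic on $\CC_+$. For $\tau\in V$ it takes values in the closed subspace of constant functions, hence it does so for all $\tau\in\CC_+$. As $K$ is arbitrary, $\Psi_\tau$ is a non-zero scalar multiple of $\psi_\tau$. In particular $\psi_\tau\in\Hscr$.

Any two complex numbers satisfy $|1-\Theta\overline{\Theta'}|^2=(1-|\Theta|^2)(1-|\Theta'|^2)+|\Theta-\Theta'|^2$. Thus \eqref{eq:Schur} implies, for all $\tau,\sigma\in\CC_+$,
\begin{equation}\label{eq:angle}
\frac{|(\psi_\tau,\psi_\sigma)|^2}{\|\psi_\tau\|^2\|\psi_\sigma\|^2}\geq\frac{(1-|b_\tau|^2)(1-|b_\sigma|^2)}{|1-b_\tau\bar b_\sigma|^2}=\frac{4\Imag\tau\,\Imag\sigma}{|\tau-\bar\sigma|^2}.
\end{equation}

{\bf Step 3. The imaginary axis.} Take $\tau=iy$ and $\sigma=iy'$ with $y,y'>0$. Then $|\psi_\tau|^2=|\psi_\sigma|^2=\mu$, and \eqref{eq:angle} becomes
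\[
\Big|\Big\la\mu\,e^{i(y-y')X-i(1/y-1/y')Y}\Big\ra\Big|\geq\frac{2\sqrt{yy'}}{y+y'}\,\la\mu\ra .
\]
Fix $z\in\RR$, put $y=y'+z$, and let $y'\to\infty$. By dominated convergence, $|\la\mu e^{izX}\ra|\geq\la\mu\ra$. A random variable whose characteristic function has modulus $1$ everywhere is constant, so $X$ is constant $\nu$-almost everywhere. Taking instead $1/y'=1/y+z$ and $y\to0$ shows that $Y$ is constant.

Hence $\nu$ is a Dirac mass of some weight $w\in(0,1]$. By Lemma~\ref{lem:entropy}, \eqref{eq:Tartar} with $\xi\neq\xi'$ now reads $w=w^2$. So $w=1$.
\end{proof}

\section{The initial value problem}\label{sec:6}

\subsection*{The global existence theory}

We can now state the main results.

\begin{theorem}[Global existence for data with locally finite energy]\label{thm:main}
Let $0<k<1$ and $M\geq0$. Let $\rho_0\geq0$ and $v_0\in(-1,1)$ be measurable functions of $r>2M$ such that
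\[
\int_K\frac{\rho_0}{1-v_0^2}\,r^2\,dr<\infty
\]
for every compact $K\subset(2M,\infty)$ if $M>0$, and for every bounded interval $K\subset(0,\infty)$ if $M=0$. Then the Euler equations have an entropy solution with these data, defined for all $t\geq0$.

Moreover, every entropy solution has $\mu\in L^2_\loc((0,\infty)\times I_M)$. After modification on a null set of times, $t\mapsto U(t,\cdot)$ is weakly continuous from $[0,\infty)$ into $L^1_\loc(\RR)$. In particular the energy does not concentrate at any time, even at the center when $M=0$.
\end{theorem}

The hypothesis says exactly that $U_0$ is an admissible datum. Existence will follow from the next statement.

\begin{theorem}[Compactness with respect to the data and the mass]\label{thm:stab}
Let $M_n\to M$ in $[0,\infty)$, and let $U_n$ be entropy solutions with masses $M_n$. Assume that their data converge in $L^1_\loc(\RR)$ to a datum $U_0$ that is admissible for the mass $M$. Then a subsequence converges strongly in $L^1_\loc([0,\infty)\times\RR)$ to an entropy solution with mass $M$ and datum $U_0$.
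\end{theorem}

\subsection*{Recovering the energy, and behavior near the center}

Theorem~\ref{thm:red} leaves open that energy is lost to concentrations or to null states. The currents $J_\xi$ see neither of these, but they approach the energy-momentum currents as $\xi\to\pm1$. The next lemma exploits this. At the center the source is singular, and a weight is needed to cancel its leading part.

\begin{lemma}[Approximation of the energy by entropies]\label{lem:center}
Let $U_0$ be admissible. Let $U\in L^1_\loc([0,\infty)\times\RR;\Ucal)$ vanish for $x\notin I_M$ and satisfy \eqref{eq:w3}. If $M=0$, assume also that for all $T,R>0$,
\begin{equation}\label{eq:axis}
\sup_{0<\delta\leq R}\frac1\delta\int_0^T\!\!\int_0^\delta E\,dx\,dt+\int_0^T\!\!\int_0^R\frac\mu x\,dx\,dt<\infty .
\end{equation}
Then, for $\xi<1$ close to $1$, there are functions $H_\xi,L_\xi,Z_\xi$ of $(t,x)$ and $H_\xi^0$ of $x$ with the following properties. As $\xi\to1$ they converge in $L^1_\loc$ to $E,m,0$ and $E_0$, respectively. One has $H_\xi\leq|x|^\gamma E^\alpha$, where $0\leq\gamma=\gamma(\xi)\to0$. Finally,
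\begin{equation}\label{eq:approx}
\iint(H_\xi\varphi_t+L_\xi\varphi_x+Z_\xi\varphi)+\int H_\xi^0\,\varphi(0,\cdot)\leq0\qquad\text{for all }0\leq\varphi\in C_c^\infty([0,\infty)\times\RR).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar\eta,\bar q,\bar\Sigma$ be the averages of $\eta,q,\Sigma$ over the two parameters $\pm\xi$. By \eqref{eq:bounds} they are bounded by $C(1+E)$. As $\xi\to1$ they converge to $E,m,0$ at every point of $\Ucal$. (This would fail at non-zero null states.) When $M>0$ we take $\gamma=0$ and $(H_\xi,L_\xi,Z_\xi)=(\bar\eta,\bar q,\omega_M\bar\Sigma)$, with $H_\xi^0=\bar\eta(U_0)$, and conclude by dominated convergence.

Now let $M=0$, so that $\omega_0=2k^2/x$. From \eqref{eq:J},
\begin{align*}
\bar q&=\tfrac12\mu^\alpha\big((1+k^2\xi)\sh((1+\beta)\theta)+(1-k^2\xi)\sh((1-\beta)\theta)\big),\\
\bar\Sigma&=-\tfrac\alpha2\mu^\alpha\big((1-\xi)\sh((1+\beta)\theta)+(1+\xi)\sh((1-\beta)\theta)\big).
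\end{align*}
We choose
\[
\gamma=\frac{2k^2\alpha(1-\xi)}{1+k^2\xi}>0,\qquad H_\xi=x^\gamma\bar\eta,\qquad L_\xi=x^\gamma\bar q,\qquad Z_\xi=x^{\gamma-1}(\gamma\bar q+2k^2\bar\Sigma),
\]
and $H_\xi^0=x^\gamma\bar\eta(U_0)$, all extended by zero to $x\leq0$. By \eqref{eq:w3}, the inequality \eqref{eq:approx} holds for test functions supported in $x>0$. The convergence of $H_\xi,L_\xi,H_\xi^0$ follows as before.

With this value of $\gamma$, the terms in $\sh((1+\beta)\theta)$ cancel in $Z_\xi$. By \eqref{eq:alg} we have $0<1-\beta\leq C\gamma$. Also $|\sh(b\theta)|\leq b\,e^{|\theta|/2}$ for $0\leq b\leq1/2$, and $\mu e^{2|\theta|}\leq4E$. Hence, for $\xi$ near $1$,
\[
|Z_\xi|\leq Cx^{\gamma-1}\mu^\alpha\,|\sh((1-\beta)\theta)|\leq C\gamma\,x^{\gamma-1}\mu^{\alpha-1/4}E^{1/4}.
\]
Consider the measure $d\lambda=x^{\gamma-1}dx\,dt$ on $(0,T)\times(0,R)$. From \eqref{eq:axis}, using a dyadic decomposition for the second bound,
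\[
\int\mu\,d\lambda\leq C,\qquad \int E\,d\lambda\leq\frac C\gamma,\qquad \int d\lambda\leq\frac C\gamma .
\]
H\"older's inequality with the weights $\alpha-\frac14$, $\frac14$ and $1-\alpha$ gives
\[
\int_0^T\!\!\int_0^R|Z_\xi|\,dx\,dt\leq C\gamma^{3/4-(1-\alpha)}\longrightarrow0\qquad(\xi\to1).
\]

It remains to allow test functions that do not vanish near $x=0$. Fix $\xi$, and multiply $\varphi$ by a cutoff that passes from $0$ to $1$ on $[\delta,2\delta]$. By \eqref{eq:axis}, the term containing the derivative of the cutoff is at most
\[
C\delta^{\gamma-1}\int_0^T\!\!\int_0^{2\delta}(1+E)\,dx\,dt\leq C\delta^\gamma .
\]
This tends to $0$ with $\delta$, and \eqref{eq:approx} follows.
\end{proof}

\subsection*{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
{\bf Step 1. The limit and its entropy inequalities.} By \eqref{eq:energy}, we may assume that $U_n$ generates a Young measure $\nu$. Proposition~\ref{prop:Tartar} and Theorem~\ref{thm:red} apply at almost every point of $(0,\infty)\times I_M$. Let $\Omega$ be the set of such points where $\nu$ is a Dirac mass at a state with $\mu>0$. Define $U$ to be this state on $\Omega$, and set $U=0$ elsewhere.

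Then $U$ takes values in $\Ucal$ and is locally integrable, since $E\leq\la E\ra$. Also $U_n\to U$ locally in measure on $\Omega$. The functions $J_\xi$ and $\Sigma_\xi$ vanish on $\{\mu=0\}$ and grow sublinearly. So $J_\xi(U_n)$ and $\Sigma_\xi(U_n)$ converge weakly in $L^1_\loc([0,\infty)\times I_M)$ to $J_\xi(U)$ and $\Sigma_\xi(U)$. The initial entropies converge in $L^1_\loc$. Hence $U$ satisfies \eqref{eq:w3}.

{\bf Step 2. The limit does not lose energy.} If $M=0$, apply Lemma~\ref{lem:Mor} to $U_n$ with
\[
f(x)=\max\big(-1,\min(1,(x-x_*(M_n))/\delta)\big).
\]
We have $x_*(M_n)\to0$, and $f\omega_{M_n}\to2k^2/x$ uniformly on $[2\delta,R]$. Lower semicontinuity gives
\[
\frac1\delta\int_0^T\!\!\int_0^\delta E\,dx\,dt+\int_0^T\!\!\int_{2\delta}^R\frac\mu x\,dx\,dt\leq C\qquad(0<\delta<R/2),
\]
with $C$ independent of $\delta$. This proves \eqref{eq:axis}. So Lemma~\ref{lem:center} applies for every $M\geq0$. Letting $\xi\to1$ in \eqref{eq:approx}, we obtain
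\begin{equation}\label{eq:super}
\iint(E\varphi_t+m\varphi_x)+\int E_0\,\varphi(0,\cdot)\leq0\qquad\text{for all }0\leq\varphi\in C^1_c([0,\infty)\times\RR).
\end{equation}

{\bf Step 3. Strong convergence.} Take $\varphi=(R-t-\sqrt{1+x^2})_+^2$ and set $\Lambda(U)=-E\varphi_t-m\varphi_x$. Since $|m|\leq E$, we have $\Lambda\geq0$. On any given compact set, $\Lambda\geq cE$ with $c>0$ once $R$ is large. By \eqref{eq:w1} for $U_n$ and by \eqref{eq:super},
\[
\lim_{n\to\infty}\iint\Lambda(U_n)=\int E_0\,\varphi(0,\cdot)\leq\iint\Lambda(U).
\]
The function $(\Lambda(U)-\Lambda(U_n))_+$ vanishes outside $\Omega$, tends to $0$ in measure on $\Omega$, and is bounded by $\Lambda(U)$. So it tends to $0$ in $L^1$. Together with the last display, this gives $\Lambda(U_n)\to\Lambda(U)$ in $L^1$.

It follows that $U_n$ is locally equi-integrable, and that $U_n\to0$ in $L^1_\loc$ outside $\Omega$. Therefore $U_n\to U$ in $L^1_\loc([0,\infty)\times\RR)$. The functions $\Pi$ and $\mu$ are continuous and bounded by $E$, so \eqref{eq:w1} and \eqref{eq:w2} pass to the limit.
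\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step 1. Existence.} Approximate $U_0$ in $L^1_\loc(\RR)$ by step functions with finitely many jumps and with values in $\{|m|<E\}$. Take $M_n=M$ if $M>0$, and $M_n=1/n$ if $M=0$. Proposition~\ref{prop:BV} provides entropy solutions $U_n$, and Theorem~\ref{thm:stab} provides the desired limit.

{\bf Step 2. Regularity.} Let $U$ be any entropy solution. The $L^2$ bound is part of Proposition~\ref{prop:Tartar}, applied to a constant sequence. If $M=0$, Lemma~\ref{lem:Mor} gives \eqref{eq:axis}, so Lemma~\ref{lem:center} applies in all cases. Fix $T>0$ and $0\leq\zeta\in C_c^\infty(\RR)$. Subtracting \eqref{eq:approx} from \eqref{eq:w1}, we get for almost every $t\leq T$
\[
\int\zeta\,(E-H_\xi)(t)\leq\int\zeta\,|E_0-H_\xi^0|+\int_0^T\!\!\int\big(|\zeta'|\,|m-L_\xi|+\zeta|Z_\xi|\big).
\]
The right side tends to $0$ as $\xi\to1$. On the support of $\zeta$ we have $H_\xi\leq(1+o(1))E^\alpha$. Using \eqref{eq:energy}, we deduce that $\int\zeta(E-E^\alpha)(t)\leq o(1)$, uniformly in $t\leq T$.

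Now $E-E^\alpha\geq-(1-\alpha)$ always, and $E-E^\alpha\geq E/2$ when $E\geq2^{1/(1-\alpha)}$. Hence
\[
\operatorname*{ess\,sup}_{t\leq T}\int_{\{E(t)\geq2^{1/(1-\alpha)}\}}\zeta\,E(t)\,dx\longrightarrow0\qquad(\xi\to1).
\]
So the functions $U(t)$, for $t\leq T$ outside a null set, are locally equi-integrable. By \eqref{eq:w1}--\eqref{eq:w2}, $t\mapsto U(t)$ has a representative that is continuous into $\mathcal D'(I_M)$. The Dunford--Pettis theorem shows that this representative is weakly continuous into $L^1_\loc(\RR)$.
\end{proof}

\section{Late-time behavior}\label{sec:7}

When the total energy is finite, the fluid leaves every region $|x|\leq\lambda t$ with $\lambda<1$. It does so toward the horizon or toward infinity.

\begin{theorem}[Dispersion of finite-energy flows]\label{thm:decay}
Let $M\geq0$, and let $U$ be an entropy solution with $\Ecal=\int E_0\,dx<\infty$. Then $\int E(t,x)\,dx=\Ecal$ for all $t\geq0$, and
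\[
\int_0^\infty E(t,x)\,dt\leq\frac{2\Ecal}{k^2}\quad\text{for almost every }x,\qquad\quad
\lim_{t\to\infty}\int_{|x|\leq\lambda t}E(t,x)\,dx=0\quad\text{for every }\lambda<1 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:energy} the total energy is at most $\Ecal$. So spatial cutoffs can be removed from \eqref{eq:w1}--\eqref{eq:w2}, and the energy is conserved. For $f$ as in Lemma~\ref{lem:Mor},
\[
\int_0^T\!\!\int(f'\Pi+f\omega_M\mu)=\int fm(T)-\int fm_0\leq2\Ecal .
\]
Take $f'=\mathbf 1_K/|K|$, where $K$ is an arbitrary bounded interval. Since $\Pi\geq k^2E$, this gives the first estimate.

Next let $y=(x-x_*)/t$, $g(y)=\max(-1,\min(1,y))$ and $G(y)=\frac12\min(y^2,1)$. For $t\geq1$,
\[
\frac d{dt}\int\big(g(y)m-G(y)E\big)\,dx=\frac1t\int_{|y|<1}(\Pi-2ym+y^2E)\,dx+\int g(y)\,\omega_M\mu\,dx .
\]
The last integrand is non-negative. For $|y|<1$,
\[
\Pi-2ym+y^2E=\mu\big((\sh\theta-y\ch\theta)^2+k^2(\ch\theta-y\sh\theta)^2\big)\geq\tfrac{k^2}2(1-|y|)^2E .
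\]
The differentiated integral is bounded by $3\Ecal/2$ in absolute value. Therefore
\[
\int_1^\infty\frac{dt}t\int(1-|y|)_+^2E\,dx<\infty .
\]
Set $W(t)=\int(1-|y|)_+^3E\,dx$. By \eqref{eq:w1}, $|W'(t)|\leq6t^{-1}\int(1-|y|)_+^2E\,dx$, which is integrable on $(1,\infty)$. So $W$ has a limit at infinity. Since $W(t)/t$ is integrable, this limit is $0$.
\end{proof}

\section{Remarks on special models}\label{sec:8}

\subsection*{Fluid flows in Minkowski spacetime}

For $M=0$, Definition~\ref{def:sol} gives solutions on the whole space.

\begin{theorem}[Radial flows including the center]
Let $0<k<1$. For all radial data on $\RR^3$ with $\rho_0\geq0$, $|v_0|<1$ and $\rho_0/(1-v_0^2)\in L^1_\loc(\RR^3)$, the equations \eqref{eq:Euler} have a radial weak solution on $[0,\infty)\times\RR^3$. Its energy-momentum tensor is locally integrable, and $\del_\alpha(\rho^{1/(1+k^2)}u^\alpha)\geq0$ holds on $(0,\infty)\times\RR^3$.
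\end{theorem}

\begin{proof}
Take the solution given by Theorem~\ref{thm:main}, and let $n$ be the radial unit vector. In Cartesian coordinates,
\[
r^2T^{00}=E,\qquad r^2T^{0i}=m\,n^i,\qquad r^2T^{ij}=(\Pi-k^2\mu)\,n^in^j+k^2\mu\,\delta^{ij}.
\]
Testing the energy equation with a smooth function amounts to using its spherical mean in \eqref{eq:w1}. For a smooth vector field $\Xi$, let $\varphi$ be the spherical mean of $n\cdot\Xi$. It is smooth and vanishes at $r=0$. The means of $n^in^j\del_j\Xi_i$ and $\dive\Xi$ are $\varphi_r$ and $\varphi_r+2\varphi/r$. So the momentum equation tested with $\Xi$ is \eqref{eq:w2} tested with $\varphi$.

The entropy inequality away from the center is \eqref{eq:w3} with $\xi=0$, multiplied by $r^{2k^2/(1+k^2)}$. By \eqref{eq:axis}, a cutoff at $r\sim\delta$ produces an error $O(\delta^{2k^2/(1+k^2)})$. So the inequality holds across the center.
\end{proof}

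Theorem~\ref{thm:stab} also justifies, along subsequences, the vanishing mass limit that is considered formally in \cite[Section 3]{LX}. No energy is absorbed by the black hole in this limit.

\subsection*{Stiff fluids}

Theorem~\ref{thm:main} fails for $k=1$. In this case $E\pm m$ equal $P$ and $Q$, and \eqref{eq:system} becomes
\[
(\del_t+\del_x)P=\omega_M\sqrt{PQ},\qquad(\del_t-\del_x)Q=-\omega_M\sqrt{PQ},\qquad\omega_M=2\,\frac{d\ln r}{dx}>0 .
\]
Let $M>0$ and $P_0=Q_0=1$. For any weak solution, $P$ and $Q$ are absolutely continuous along almost every outgoing and incoming light ray, respectively. The first equation gives $P\geq1$. Along the incoming ray issued from $r_0$, the second one then gives $\sqrt Q\leq(1-\ln(r_0/r))_+$. Hence $Q=0<P$ on a set of positive measure, and no global solution takes its values in $\Ucal$.

This argument is local in space. It therefore also shows that the bound on the rapidity of stiff fluids stated in Section~9 of the arXiv version of \cite{LX} cannot hold for all data.

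\end{document}
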